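\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{stat}{Statement}[section]
\newtheorem{prop}[stat]{Proposition}
\newtheorem{cor}[stat]{Corollary}
\newtheorem{thm}[stat]{Theorem}
\newtheorem{lem}[stat]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[stat]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Hitting probabilities for systems of non-linear stochastic heat equations without Malliavin calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ solve a system of $d$ non-linear stochastic heat equations on $\R^k$, driven by a noise that is white in time and has a Riesz covariance in space. Dalang, Khoshnevisan and Nualart used Malliavin calculus to bound the hitting probabilities of $u$ from above by a Hausdorff measure and from below by a capacity. We give a short proof of both bounds, which requires the coefficients to be Lipschitz rather than smooth. It rests on It\^o's formula for a Gaussian kernel whose covariance is frozen at the target point. A single differential inequality gives the upper and lower one-point estimates. An exponential penalty then turns the product of two kernels into a supermartingale, so that no estimate on the two-point density is needed.
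\end{abstract}

\section{Introduction and main results}

Let $d,k\ge1$. This paper concerns the $\R^d$-valued random field $u$ that solves
\begin{equation}\label{spde}
\frac{\partial u}{\partial t}(t,x)=\frac12\Delta_xu(t,x)+\sigma(u(t,x))\,\dot F(t,x)+b(u(t,x)),\qquad u(0,x)=0,
\end{equation}
for $t\ge0$ and $x\in\R^k$. Here $\sigma:\R^d\to\R^{d\times d}$, $b:\R^d\to\R^d$, and $\dot F=(\dot F^1,\dots,\dot F^d)$ is a centered Gaussian noise with
\[
\E[\dot F^i(t,x)\dot F^j(s,y)]=\delta_{ij}\,\delta(t-s)\,|x-y|^{-\beta},\qquad 0<\beta<2\wedge k .
\]
We write $|\cdot|$ for Euclidean norms and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and we set
\[
H=\frac{2-\beta}{2}\in(0,1),\qquad Q=\frac{2+k}{H}=\frac{4+2k}{2-\beta}.
\]

The probability that $u$ visits a given set was estimated by {\sc Dalang, Khoshnevisan and Nualart} \cite[Theorem 1.2]{DKN13}, following their work on space-time white noise \cite{DKN07,DKN09}. Most of their proof is devoted to the joint density of $(u(s,y),u(t,x))$, through a study of the eigenvalues of a $2d\times2d$ Malliavin matrix. They also use the strict positivity of the density of $u(t,x)$, a separate theorem of {\sc E.~Nualart} \cite{N13}. By refining that analysis, {\sc Dalang and Pu} \cite{DP20} removed the loss $\eta$ from the lower bound stated below. For space-time white noise on the line, sharp upper bounds are studied by {\sc Dalang, D.~Nualart and Pu} \cite{DNP25}, again with Malliavin calculus, and the critical dimension by {\sc Dalang, Mueller and Xiao} \cite{DMX21}. Our purpose is to prove the theorem of \cite{DKN13} with It\^o calculus only. None of the results just mentioned is used.

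For $\alpha\in\R$, let ${\rm K}_\alpha(r)$ be $r^{-\alpha}$, $\log(N_0/r)$ or $1$ according as $\alpha>0$, $\alpha=0$ or $\alpha<0$. We shall work with subsets of $[-M,M]^d$, and $N_0$ is any constant larger than $2M\sqrt d$. Energy and capacity are given by
\[
I_\alpha(\mu)=\iint{\rm K}_\alpha(|z-z'|)\,\mu(dz)\mu(dz'),\qquad
{\rm Cap}_\alpha(A)=\sup_\mu\frac1{I_\alpha(\mu)},
\]
where $\mu$ ranges over the probability measures on the compact set $A$. For $\alpha\ge0$, the Hausdorff measure $\cH_\alpha(A)$ is the limit as $r\downarrow0$ of the infimum of $\sum_i(2r_i)^\alpha$ over covers of $A$ by open balls $B(z_i,r_i)$ with $r_i\le r$. For $\alpha<0$, it is $+\infty$.

We make two hypotheses on the coefficients.
\begin{itemize}
\item[{\bf P1$'$}] $\sigma$ and $b$ are globally Lipschitz, and $\sigma$ is bounded.
\item[{\bf P2}] There is $c>0$ such that $|\sigma(z)\xi|\ge c|\xi|$ for all $z,\xi\in\R^d$.
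\end{itemize}
Hypothesis {\bf P2} is that of \cite{DKN13}. Their hypothesis {\bf P1} asks, in addition to {\bf P1$'$}, for bounded derivatives of every positive order. Throughout, $T>0$ is fixed and $I\times J\subset(0,T]\times\R^k$ is a product of $1+k$ compact intervals of positive length.

\begin{thm}\label{main}
Assume {\bf P1$'$} and {\bf P2}, and fix $M>0$ and $\eta>0$. There are $c,C>0$ such that, for every compact set $A\subseteq[-M,M]^d$,
\begin{itemize}
\item[\rm(a)] $\P\{u(I\times J)\cap A\ne\varnothing\}\le C\,\cH_{d-Q-\eta}(A)$;
\item[\rm(b)] $\P\{u(I\times J)\cap A\ne\varnothing\}\ge c\,{\rm Cap}_{d-Q+\eta}(A)$.
\end{itemize}
\end{thm}

Taking $A$ to be a single point and $\eta<|d-Q|$ gives the following.

\begin{cor}
Under {\bf P1$'$} and {\bf P2}, a given point belongs to $u(I\times J)$ with positive probability if $d<Q$, and with probability zero if $d>Q$.
\end{cor}

We now state the estimates behind Theorem \ref{main}. For $a=(t,x)$ and $a'=(t',x')$, put
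\[
\rho=\rho(a,a')=|t-t'|^{1/2}+|x-x'|,\qquad \Delta=\rho^H.
\]
For $z,w\in\R^d$ and $\tau,\e>0$, define
\[
g_z(\tau,w)=\tau^{-d/2}\exp\Big(-\frac{|\sigma(z)^{-1}(w-z)|^2}{2\tau}\Big),\qquad
p_\e(a,z)=\E[g_z(\e,u(a))].
\]
Up to normalization, $p_\e(a,\cdot)$ is a smoothed density of $u(a)$.

\begin{thm}\label{tech}
Assume {\bf P1$'$} and {\bf P2}, and fix $M>0$ and $\theta>0$. There are $c,C>0$ such that the following statements hold for all $\e\in(0,1]$.
\begin{itemize}
\item[\rm(a)] $p_\e(a,z)\le C$ for $a\in I\times J$ and $z\in\R^d$.
\item[\rm(b)] $p_\e(a,z)\ge c$ for $a\in I\times J$ and $z\in[-M,M]^d$.
\item[\rm(c)] There is a jointly measurable random field $L_\e(a,z)$, $a\in I\times J$, $z\in[-M,M]^d$, such that $0\le L_\e(a,z)\le g_z(\e,u(a))$, $\E[L_\e(a,z)]\ge c$, and, for $a\ne a'$,
\begin{equation}\label{two}
\E[L_\e(a,z)L_\e(a',z')]\le C\,\Delta^{-\theta}\,(\Delta+|z-z'|)^{-d}.
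\end{equation}
\end{itemize}
\end{thm}

Theorem \ref{main} is deduced from Theorem \ref{tech} in Section \ref{s2}. In Section \ref{s3}, we view $u(t,x)$ as the terminal value of a semimartingale and evaluate $g_z$ along it. The resulting process is a martingale up to a drift with an integrable singularity. This gives statements (a) and (b) in Section \ref{s4}. Statement (c) is proved in Section \ref{s5}.

\begin{remark}
(a) The main saving is that the second moment method does not require the two-point density. It can be run with any minorant of $g_z(\e,u(a))$ that keeps a fixed fraction of the mean, and we choose one for which \eqref{two} is easy. Accordingly, we do not reprove the auxiliary density estimates \cite[Theorem 1.6]{DKN13}, nor the improvement to $\eta=0$ in \cite{DP20}.

(b) Several ingredients have antecedents. Freezing the coefficient at the target is the first step of Levi's parametrix method. For diffusions, the drift $V$ of Lemma \ref{ito} and its exponential appear in the work on bridges of {\sc Delyon and Hu} \cite{DH06} and {\sc Schauer, van der Meulen and van Zanten} \cite{SMZ17}. Frozen coefficients were used in place of Malliavin calculus, to prove existence of densities, by {\sc Fournier and Printems} \cite{FP10}; see also {\sc Romito} \cite{R18}. Truncating the mild form in time, as in \eqref{X}, is a device used by {\sc Kohatsu-Higa} \cite{K03} for lower bounds on densities. Differentiating a $q$-th root and letting $q\to\infty$, as in Section \ref{s4}, is reminiscent of {\sc Yudovich} \cite{Y63}. Section \ref{s5} is a form of the truncated second moment method. The arguments of Sections \ref{s22} and \ref{s23} are standard; compare \cite{DKN07}.
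\end{remark}

From now on, {\bf P1$'$} and {\bf P2} are in force. The constants $c,C>0$ may change from line to line. They may depend on the equation, on $T,I,J$, and on $M,\eta,\theta$ where these occur. They never depend on $\e$, $a$, $z$ or a time variable. \emph{Dependence on a free exponent $q$ is always displayed}, as in $C_q$ or $C\sqrt q$.

\section{Proof of Theorem \ref{main} (assuming Theorem \ref{tech})}\label{s2}

Let $W=(W^1,\dots,W^d)$ be the martingale measure associated with $\dot F$, and set
\[
\langle f,f'\rangle_*=\iint f(y)f'(y')\,|y-y'|^{-\beta}\,dy\,dy',\qquad \|f\|_*^2=\langle f,f\rangle_* .
\]
We use the stochastic integral of {\sc Walsh} \cite{W86}. If $f$ is predictable and $\E\int_0^T\|\,|f_s|\,\|_*^2\,ds<\infty$, then $\int_0^r\!\int f_s(y)W^i(ds,dy)$ is a continuous $L^2$-martingale in $r$. Its covariation with $\int_0^r\!\int f'_s(y)W^j(ds,dy)$ is $\delta_{ij}\int_0^r\langle f_s,f'_s\rangle_*\,ds$.

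Let $S(t,x)=(2\pi t)^{-k/2}e^{-|x|^2/(2t)}$. For $a=(t,x)$ and $0\le r\le t$, put
\begin{equation}\label{X}
\begin{split}
X^a_r={}&\int_0^r\!\!\int_{\R^k}S(t-s,x-y)\,\sigma(u(s,y))\,W(ds,dy)\\
&+\int_0^r\!\!\int_{\R^k}S(t-s,x-y)\,b(u(s,y))\,dy\,ds .
\end{split}
\end{equation}
The solution of \eqref{spde} is the predictable field $u$ such that $u(a)=X^a_t$ a.s.\ for every $a$, and $\sup_{a\in[0,T]\times\R^k}\|u(a)\|_q<\infty$ for every $q\ge1$. Its existence and uniqueness are due to {\sc Dalang} \cite{D99}, whose Picard iteration applies equally to systems.

We also record that, by {\bf P1$'$} and {\bf P2},
\begin{equation}\label{gauss}
\tau^{-d/2}e^{-C|w-z|^2/\tau}\le g_z(\tau,w)\le\tau^{-d/2}e^{-c|w-z|^2/\tau}.
\end{equation}

\subsection{H\"older continuity of the solution}

The exponent $H$ in the next lemma is that of \cite[Theorem 1.1]{DP20}. We also need the dependence on $q$.

\begin{lem}\label{holder}
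For $q\ge1$, $a=(t,x)$ and $a'$ in $[0,T]\times\R^k$, and $0\le r\le t$,
\[
\|u(a)\|_q\le C\sqrt q,\qquad
\|u(a)-X_r^a\|_q\le C\sqrt q\,(t-r)^{H/2},\qquad
\|u(a)-u(a')\|_q\le C\sqrt q\,\rho^H .
\]
\end{lem}

\begin{proof}
A continuous martingale $N$ with $N_0=0$ and $\langle N\rangle_T\le v$, where $v$ is a constant, satisfies $\P\{|N_T|\ge y\}\le2e^{-y^2/(2v)}$. Hence $\|N_T\|_q\le C\sqrt{qv}$. Since $\sigma$ is bounded, Lemma \ref{heat}(a) shows that $m(t)=\sup_{[0,t]\times\R^k}\|u\|_q$ satisfies $m(t)\le C\sqrt q+C\int_0^tm(s)\,ds$. Gronwall's lemma gives the first bound.

It follows that, for deterministic $f$, the $L^q$-norm of $\iint f\sigma(u)\,dW+\iint fb(u)\,dy\,ds$ is at most
\[
C\sqrt q\,\bigg[\Big(\int_0^T\|\,|f_s|\,\|_*^2\,ds\Big)^{1/2}+\int_0^T\|f_s\|_{L^1(\R^k)}\,ds\bigg].
\]
With Lemma \ref{heat}(a), this gives the second bound. With Lemma \ref{heat}(c), it gives, for $t\le t'$,
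\[
\|X_t^{a'}-X_t^a\|_q\le C\sqrt q\,\bigg[\Big(\int_0^\infty h^{H-1}\Big(1\wedge\frac{\rho^2}h\Big)dh\Big)^{1/2}+\int_0^T\Big(\frac\rho{\sqrt h}\Big)^Hdh\bigg]\le C\sqrt q\,\rho^H .
\]
The third bound follows on applying the second to $u(a')-X_t^{a'}$.
\end{proof}

By Kolmogorov's continuity theorem \cite[Theorem 1.4.1]{K90}, the third bound implies that $u$ has a continuous version, which we use, and that for each $\gamma\in(0,H)$,
\begin{equation}\label{kolm}
\Gamma_\gamma:=\sup_{a\ne a'\in I\times J}\frac{|u(a)-u(a')|}{\rho(a,a')^\gamma}\quad\text{has finite moments of all orders.}
\end{equation}

\subsection{Proof of Theorem \ref{main}(a)}\label{s22}

Let $\alpha=d-Q-\eta$. We may assume that $\alpha>0$, since otherwise $\cH_\alpha(A)\ge1$ for nonempty $A$. Let $r\in(0,1]$ and $z\in\R^d$. Theorem \ref{tech}(a) with $\e=r^2$ and \eqref{gauss} give
\[
\P\{|u(a)-z|\le2r\}\le Cr^d,\qquad a\in I\times J.
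\]
Set $\gamma_0=(2+k)/(Q+\eta)$ and fix $\gamma\in(\gamma_0,H)$. Choose a grid of at most $Cr^{-(2+k)/\gamma_0}=Cr^{-Q-\eta}$ points of $I\times J$ that comes within $\rho$-distance $r^{1/\gamma_0}$ of every point of $I\times J$. If $u(I\times J)$ meets $B(z,r)$, then either $|u(a)-z|\le2r$ at some grid point $a$, or $\Gamma_\gamma r^{\gamma/\gamma_0}>r$. By \eqref{kolm} and Markov's inequality with a high moment, the second event has probability at most $Cr^\alpha$. Therefore
\[
\P\{u(I\times J)\cap B(z,r)\ne\varnothing\}\le Cr^\alpha .
\]
Summing over a cover of $A$ by balls and taking the infimum over covers proves (a). \qed

\subsection{Proof of Theorem \ref{main}(b)}\label{s23}

Let $\alpha=d-Q+\eta$ and $\alpha_0=(\alpha\vee0)\wedge d$. Then $d-\alpha_0<Q$, so we can fix $\theta>0$ with $Q_0:=d-\alpha_0+\theta<Q$. For $z,z'\in[-M,M]^d$, the right-hand side of \eqref{two} is at most
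\[
C\Delta^{-Q_0}|z-z'|^{-\alpha_0}\le C\Delta^{-Q_0}\,{\rm K}_\alpha(|z-z'|).
\]
A $\rho$-ball of radius $r$ has volume $Cr^{2+k}$, and $HQ_0<2+k$. Thus $\Delta^{-Q_0}$ is integrable over $(I\times J)^2$.

Let $\mu$ be a probability measure on $A$ with $I_\alpha(\mu)<\infty$, and put
\[
O_\e=\int_{I\times J}da\int_A\mu(dz)\,L_\e(a,z).
\]
By Theorem \ref{tech}(c), $\E[O_\e]\ge c_0$ and $\E[O_\e^2]\le CI_\alpha(\mu)$, with $c_0>0$ and $C$ independent of $A$, $\mu$ and $\e$. The Paley--Zygmund inequality yields
\[
\P\{O_\e\ge c_0/2\}\ge\frac{(\E[O_\e])^2}{4\,\E[O_\e^2]}\ge\frac c{I_\alpha(\mu)} .
\]
If the compact sets $u(I\times J)$ and $A$ are disjoint, then they are at positive distance. In that case $O_\e\to0$ as $\e\downarrow0$, by \eqref{gauss} and the bound $L_\e(a,z)\le g_z(\e,u(a))$. Hence $\P\{u(I\times J)\cap A\ne\varnothing\}\ge c/I_\alpha(\mu)$, and we take the supremum over $\mu$. \qed

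\section{It\^o's formula for the frozen kernel}\label{s3}

Fix $\e\in(0,1]$, $a=(t,x)\in I\times J$ and $z\in\R^d$. For $0\le r\le t$, we always write $h=t-r$, and we set
\[
X_r=X_r^a,\qquad \tau_r=\e+\kappa h^H,\qquad G_r=g_z(\tau_r,X_r),
\]
where $\kappa$ is the constant of Lemma \ref{heat}(a). This choice ensures that
\[
-\dot\tau_r=\kappa Hh^{H-1}=\|S(h,x-\cdot)\|_*^2 .
\]
The process $G$ is continuous and strictly positive, $G_t=g_z(\e,u(a))$, and
\begin{equation}\label{crude}
G_r\le\tau_r^{-d/2}\le\e^{-d/2}\wedge Ch^{-d}.
\end{equation}
Given a second pair $(a',z')$, we mark the corresponding objects (with the same $\e$) by a prime. In particular, $h'=t'-r$. We shall use H\"older's inequality in the form
\begin{equation}\label{hold}
\E[G_rY]\le(\E[G_r])^{1-1/q}\,\|G_r^{1/q}Y\|_q,\qquad Y\ge0,\quad q\ge1 .
\end{equation}

\begin{lem}\label{ito}
There are a continuous $L^2$-martingale $(N_r)_{0\le r\le t}$ and progressively measurable processes $V$ and $Z\ge1$ such that
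\[
dG_r=G_rV_r\,dr+dN_r\quad\text{on }[0,t]
\]
and, for $0\le r<t$:
\begin{itemize}
\item[\rm(a)] $|V_r|\le Ch^{H/2-1}Z_r^3$;
\item[\rm(b)] $\E[G_rZ_r^3]\le Cq^{3/2}h^{-d/q}\,(\E[G_r])^{1-1/q}$ for all $q\ge1$;
\item[\rm(c)] $\big|\frac d{dr}\langle N,N'\rangle_r\big|\le C\,G_rG'_r\,Z_rZ'_r\,(hh')^{-H/2}\rho^{-\beta}$, if $t\le t'$ and $a\neq a'$.
\end{itemize}
\end{lem}

\begin{proof}
Introduce the symmetric probability measure
\[
\nu_r(dy,dy')=|\dot\tau_r|^{-1}S(h,x-y)\,S(h,x-y')\,|y-y'|^{-\beta}\,dy\,dy'.
\]
By \eqref{X}, $X$ is a continuous semimartingale with drift $\bar b_r\,dr$ and covariation matrix $|\dot\tau_r|\,\Sigma_r\,dr$, where
\[
\bar b_r=\int S(h,x-y)\,b(u(r,y))\,dy,\qquad
\Sigma_r=\int\sigma(u(r,y))\,\sigma(u(r,y'))^{\sf T}\,d\nu_r .
\]
Let $\Sigma=\sigma(z)\sigma(z)^{\sf T}$. The kernel $g_z$ solves $\partial_\tau g_z=\frac12\tr(\Sigma\nabla^2g_z)$, and $r\mapsto\tau_r\ge\e$ is absolutely continuous on $[0,t]$. It\^o's formula therefore gives the stated decomposition, with
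\begin{equation}\label{V}
\begin{split}
G_rV_r&=\tfrac12|\dot\tau_r|\,\tr\big((\Sigma_r-\Sigma)\nabla^2g_z\big)+\bar b_r\cdot\nabla g_z,\\
dN_r&=\int_{\R^k}S(h,x-y)\,(\nabla g_z)^{\sf T}\sigma(u(r,y))\,W(dr,dy),
\end{split}
\end{equation}
the derivatives being evaluated at $(\tau_r,X_r)$. For fixed $\e$, $\nabla g_z$ is bounded, so $N$ is an $L^2$-martingale.

Define
\[
\zeta_r=\frac{|X_r-z|}{\sqrt{\tau_r}},\qquad
R_r=|\bar b_r|+h^{-H/2}\int|u(r,y)-X_r|\,d\nu_r,\qquad
Z_r=1+\zeta_r+R_r .
\]
Since $\sigma^{-1}$ is bounded, differentiating $g_z$ gives
\begin{equation}\label{der}
|\nabla g_z|\le C\tau_r^{-1/2}Z_rG_r,\qquad|\nabla^2g_z|\le C\tau_r^{-1}Z_r^2G_r .
\end{equation}

(a) Since $\sigma$ is bounded and Lipschitz, $\nu_r$ is symmetric, and $\tau_r\ge\kappa h^H$,
\[
|\Sigma_r-\Sigma|\le C\int|u(r,y)-z|\,d\nu_r\le C\big(\sqrt{\tau_r}\,\zeta_r+h^{H/2}R_r\big)\le C\sqrt{\tau_r}\,Z_r .
\]
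Inserting this and \eqref{der} into \eqref{V}, we get
\[
|V_r|\le C(h^{H-1}+1)\,\tau_r^{-1/2}Z_r^3\le Ch^{H/2-1}Z_r^3 .
\]

(b) Comparing both $u(r,y)$ and $X_r$ with $u(a)$, we see from Lemma \ref{holder} that
\[
\|u(r,y)-X_r\|_q\le C\sqrt q\,(\sqrt h+|x-y|)^H .
\]
By scaling, $\int(\sqrt h+|x-y|)^H\,d\nu_r=Ch^{H/2}$, and this constant is finite because $\beta<k$. Also $\|\bar b_r\|_q\le C\sqrt q$. Minkowski's inequality thus gives $\|R_r\|_q\le C\sqrt q$. By \eqref{gauss} and \eqref{crude},
\[
G_r^{1/q}Z_r^3\le Ch^{-d/q}\big(e^{-c\zeta_r^2/(3q)}Z_r\big)^3\le Ch^{-d/q}(\sqrt q+R_r)^3 .
\]
The $L^q$-norm of the last expression is at most $Cq^{3/2}h^{-d/q}$. Now apply \eqref{hold}.

(c) By \eqref{V} and the boundedness of $\sigma$, the left-hand side is at most
\[
C\,|\nabla g_z|\,|\nabla g_{z'}|\,\langle S(h,x-\cdot),S(h',x'-\cdot)\rangle_* .
\]
We conclude by \eqref{der} and Lemma \ref{heat}(b).
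\end{proof}

\section{Uniform boundedness and positivity of the smoothed density}\label{s4}

In this section we prove Theorem \ref{tech}(a) and (b). Let $\phi(r)=\E[G_r]$, so that $\phi(t)=p_\e(a,z)$.

\begin{prop}\label{ode}
There is $C_0>0$ such that, for all $q\ge4d/H$ and $0\le r<s\le t$,
\[
|\phi(s)^{1/q}-\phi(r)^{1/q}|\le C_0\sqrt q\,(t-r)^{H/2-d/q}.
\]
\end{prop}

\begin{proof}
The function $\phi$ is continuous and strictly positive on $[0,t]$. By Lemma \ref{ito}(a) and (b),
\[
\E[G_r|V_r|]\le Cq^{3/2}h^{H/2-1-d/q}\,\phi(r)^{1-1/q},
\]
which is integrable in $r$. Hence $\phi$ is absolutely continuous, with derivative $\E[G_rV_r]$, and for almost every $r$,
\[
\Big|\frac d{dr}\phi(r)^{1/q}\Big|\le C\sqrt q\,h^{H/2-1-d/q}.
\]
Integrate this, noting that $H/2-d/q\ge H/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tech}(a)]
Since $t\ge\min I>0$, \eqref{crude} gives $\phi(0)\le C$. Proposition \ref{ode} with $r=0$ and $q=4d/H$ then shows that
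\begin{equation}\label{one}
\E[G_s]\le C,\qquad0\le s\le t .
\end{equation}
The case $s=t$ is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tech}(b)]
\emph{Step 1.} We find $\delta>0$ with the following property. For each $m>0$ there is $c(m)>0$ such that, for all $a\in I\times J$ and $z\in\R^d$,
\begin{equation}\label{spread}
\P\{|u(a)-z|<\delta\}\ge m\quad\Longrightarrow\quad\inf_{0<\e\le1}p_\e(a,z)\ge c(m).
\end{equation}
Since $\kappa h^H\le\tau_r\le C$, \eqref{gauss} provides $c_1,C_1>0$ such that
\[
G_r\ge c_1\exp(-C_1|X_r-z|^2/h^H).
\]
Define $\delta$ by $C_0\delta=\frac12e^{-4C_1}$. For large $q$, take $r=t-h$ with $h^H=\delta^2/q$. By Lemma \ref{holder} and Chebyshev's inequality,
\[
\P\{|X_r-u(a)|\ge\delta\}\le Ch^H/\delta^2=C/q .
\]
Suppose that the left side of \eqref{spread} holds and that $C/q\le m/2$. Then $\P\{|X_r-z|<2\delta\}\ge m/2$, so $\phi(r)\ge\frac12c_1m\,e^{-4C_1q}$. Because $\sqrt q\,h^{H/2}=\delta$, Proposition \ref{ode} gives
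\[
p_\e(a,z)^{1/q}\ge\phi(r)^{1/q}-C_0\delta\,h^{-d/q}
\ge e^{-4C_1}\Big[\Big(\frac{c_1m}2\Big)^{1/q}-\frac12\Big(\frac q{\delta^2}\Big)^{d/(Hq)}\Big].
\]
The bracket tends to $\frac12$ as $q\to\infty$. Fixing a large $q=q(m)$, we obtain \eqref{spread} with $c(m)=(\frac14e^{-4C_1})^q$.

\smallskip
\emph{Step 2.} Fix $a\in I\times J$, and let $K_a$ be the closed support of the law of $u(a)$. If ${\rm dist}(z,K_a)<\delta$, then $\inf_\e p_\e(a,z)>0$ by \eqref{spread}. If $z\notin K_a$, then $p_\e(a,z)\to0$ as $\e\downarrow0$ by \eqref{gauss}. So the nonempty set $K_a$ contains its own $\delta$-neighborhood, and hence $K_a=\R^d$.

The function $(a,z)\mapsto\P\{|u(a)-z|<\delta\}$ is therefore strictly positive. It is lower semicontinuous, by the continuity of $u$ and Fatou's lemma. It thus has a positive minimum $m$ on the compact set $I\times J\times[-M,M]^d$, and \eqref{spread} completes the proof.
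\end{proof}

\section{Upper bound for the penalized two-point function}\label{s5}

In this section we prove Theorem \ref{tech}(c). Set
\[
\gamma=\frac\theta{2d},\qquad\lambda=\frac H2\wedge\frac{\beta\gamma}{4(1+\gamma)} .
\]

\subsection{Choice of the penalty}

When $h$ is somewhat smaller than $\rho^2$, the covariation of two kernels is bounded by a sum of two rates, each of which depends on only one of the two points.

\begin{lem}\label{pen}
There is $C_2>0$ such that $U_r:=C_2h^{\lambda-1}Z_r^3$ satisfies $|V_r|\le\frac12U_r$ for $0\le r<t$. Moreover, if $t\le t'$ and $0<h\le\rho^{2+2\gamma}$, then
\[
\Big|\frac d{dr}\langle N,N'\rangle_r\Big|\le\tfrac12\,G_rG'_r\,(U_r+U'_r).
\]
\end{lem}

\begin{proof}
The first bound follows from Lemma \ref{ito}(a), since $\lambda\le H/2$. For the second, note that $h/\rho^2\le h^{\gamma/(1+\gamma)}$. Also $h\le h'\le h+\rho^2\le C\rho^2$, because $\rho$ is bounded on $(I\times J)^2$. As $H/2=1/2-\beta/4$,
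\[
(hh')^{-H/2}\rho^{-\beta}=(hh')^{-1/2}\Big(\frac h{\rho^2}\Big)^{\beta/4}\Big(\frac{h'}{\rho^2}\Big)^{\beta/4}
\le C(hh')^{-1/2}h^\lambda\le C(hh')^{(\lambda-1)/2}.
\]
Combine this with Lemma \ref{ito}(c), the inequality
\[
2Z_rZ'_r\,(hh')^{(\lambda-1)/2}\le h^{\lambda-1}Z_r^2+(h')^{\lambda-1}(Z'_r)^2,
\]
and $Z_r,Z_r'\ge1$.
\end{proof}

Let $h_1\in(0,\min I]$. By Lemma \ref{ito}(b) with $q=2d/\lambda$, and \eqref{one},
\begin{equation}\label{cost}
\E\int_{t-h_1}^tG_rU_r\,dr\le C\int_0^{h_1}h^{\lambda/2-1}\,dh\le Ch_1^{\lambda/2}.
\end{equation}
We fix $h_1$ so small that the right-hand side is at most half of the lower bound in Theorem \ref{tech}(b). This choice does not depend on $\e$, $a$ or $z$. For $t-h_1\le r\le t$, define
\[
\Lambda_r=\int_{t-h_1}^rU_s\,ds,\qquad L_r=G_re^{-\Lambda_r},\qquad
L_\e(a,z)=g_z(\e,u(a))\,e^{-\Lambda_t}=L_t .
\]
Since $G$ is continuous and positive, \eqref{cost} shows that $\Lambda_t<\infty$ a.s. We have $0\le L_r\le G_r$ and
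\begin{equation}\label{dL}
dL_r=L_r(V_r-U_r)\,dr+e^{-\Lambda_r}dN_r .
\end{equation}
We extend $G$ and $L$ by keeping them constant after time $t$.

As for measurability, the semigroup property and the stochastic Fubini theorem \cite[Theorem 2.6]{W86} give $X_r^a=\int S(t-r,x-y)u(r,y)\,dy$ a.s.\ for each $r<t$. Using this expression in $\Lambda_t$ provides a version of $L_\e(a,z)$ that is jointly measurable in $(a,z,\omega)$.

\subsection{Proof of Theorem \ref{tech}(c)}

Let $z,z'\in[-M,M]^d$. The process $G-L$ vanishes at time $t-h_1$. By \eqref{dL}, its drift is
\[
(G_r-L_r)V_r+L_rU_r\le G_rU_r .
\]
By \eqref{cost} and the choice of $h_1$, it follows that $\E[L_t]\ge\frac12p_\e(a,z)\ge c$.

It remains to prove \eqref{two}. Assume by symmetry that $t\le t'$, and set
\[
r_0=(t-\rho^{2+2\gamma})\vee(t'-h_1).
\]
Both $L$ and $L'$ are defined on $[r_0,t']$. For $r_0\le r<t$, the drift of $LL'$ is
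\[
L_rL'_r\,(V_r-U_r+V'_r-U'_r)+e^{-\Lambda_r-\Lambda'_r}\frac d{dr}\langle N,N'\rangle_r,
\]
which is nonpositive by Lemma \ref{pen}. For $r_0\vee t\le r<t'$, the drift is $L_tL'_r(V'_r-U'_r)\le0$. Since $0\le LL'\le\e^{-d}$, the product $LL'$ is a supermartingale on $[r_0,t']$. Therefore
\begin{equation}\label{super}
\E[L_\e(a,z)L_\e(a',z')]\le\E[L_{r_0}L'_{r_0}]\le\E[G_{r_0}G'_{r_0}].
\end{equation}
At time $r_0$ the kernels are wide enough for crude bounds to suffice.

\medskip
\noindent\emph{Case 1: $r_0=t'-h_1$.} Then $G'_{r_0}\le Ch_1^{-d}$, so \eqref{super} is bounded by a constant, by \eqref{one}. This proves \eqref{two}, because $\Delta$ and $|z-z'|$ are bounded.

\medskip
\noindent\emph{Case 2: $r_0=t-\rho^{2+2\gamma}$.} We evaluate all processes at $r_0$ and omit this subscript. Put
\[
\ell=h^{H/2}=\Delta^{1+\gamma},\qquad
D=\ell+|X-z|+|X'-z'|,\qquad
Y=1+\frac{\Delta+|X-X'|}\ell .
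\]
Since $\tau,\tau'\ge\kappa\ell^2$, \eqref{gauss} gives
\[
G\le C(\ell+|X-z|)^{-d},\qquad G'\le C(\ell+|X'-z'|)^{-d}.
\]
In particular, $G\wedge G'\le CD^{-d}$. Since $D\ge\ell$, we also have $\Delta+|z-z'|\le\Delta+|X-X'|+D\le DY$. Consequently,
\begin{equation}\label{prod}
GG'\le(G\wedge G')(G+G')\le C(\Delta+|z-z'|)^{-d}\,Y^d\,(G+G').
\end{equation}
Compare $X$ with $u(a)$ and $X'$ with $u(a')$. As $h\le h'\le C\rho^2$, Lemma \ref{holder} gives $\|X-X'\|_q\le C_q\Delta$, and so $\|Y\|_q\le C_q\Delta^{-\gamma}$, for all $q\ge1$. We now use \eqref{hold} with $q=(1+\gamma)/\gamma$, together with \eqref{one} and $G,G'\le C\ell^{-d}$, to obtain
\[
\E[Y^d(G+G')]\le C\ell^{-d/q}\Delta^{-d\gamma}=C\Delta^{-2d\gamma}=C\Delta^{-\theta}.
\]
With \eqref{super} and \eqref{prod}, this is \eqref{two}. The proof of Theorem \ref{tech}, and hence of Theorem \ref{main}, is complete. \qed

\appendix
\section{Appendix}

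\begin{lem}\label{heat}
Let $0<h\le h'$ and $x,x'\in\R^k$. Put $f=S(h,x-\cdot)$, $f'=S(h',x'-\cdot)$ and $\rho=(h'-h)^{1/2}+|x-x'|$. There are $\kappa,C\in(0,\infty)$, depending only on $k$ and $\beta$, such that
\begin{itemize}
\item[\rm(a)] $\|f\|_*^2=\kappa Hh^{H-1}$;
\item[\rm(b)] $\langle f,f'\rangle_*\le C\rho^{-\beta}$;
\item[\rm(c)] $\|f-f'\|_{L^1(\R^k)}+h^{(1-H)/2}\,\|\,|f-f'|\,\|_*\le C\,(1\wedge\rho h^{-1/2})$.
\end{itemize}
\end{lem}

\begin{proof}
By the semigroup property,
\[
\langle f,f'\rangle_*=\int_{\R^k}S(h+h',x-x'-y)\,|y|^{-\beta}\,dy .
\]
Statement (a) follows by scaling, since $\beta<k$ and $-\beta/2=H-1$.

For (b), the region $|y|\ge\rho/2$ contributes at most $(\rho/2)^{-\beta}$. If $|y|<\rho/2$, then $\sqrt{h+h'}+|x-x'-y|\ge\rho/2$. Since $S(v,w)\le C(\sqrt v+|w|)^{-k}$, this region contributes at most $C\rho^{-k}\int_{|y|<\rho/2}|y|^{-\beta}dy=C\rho^{-\beta}$.

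The left-hand side of (c) is bounded by a constant, by (a) and the triangle inequality. So we may assume that $\rho\le\sqrt h$. We have
\[
|\nabla S(v,w)|\le Cv^{-1/2}S(2v,w),\qquad|\partial_vS(v,w)|\le Cv^{-1}S(2v,w).
\]
Integrate the first bound along the segment from $x$ to $x'$ with $v=h$, and then the second over $v\in[h,h']$. By Minkowski's inequality and (a), the left-hand side of (c) is at most $C(|x-x'|h^{-1/2}+(h'-h)h^{-1})\le C\rho h^{-1/2}$.
\end{proof}

\end{document}
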